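\documentclass[10pt, leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\oc}[1]{\overset{\circ}{#1}{}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cH}{{\cal H}}
\newcommand{\Mb}{\overline{\cal M}{}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\Lo}{\Longrightarrow}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\kap}{\kappa}

\begin{document}

\title{The $l$-adic relative monodromy filtration of a proper SNCL scheme
with a relative SNCD: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
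{\bf Abstract.---}
We give a short proof of Nakkajima's theorem that Kato's log $l$-adic
monodromy-weight conjecture implies its relative version, and we recover
the unconditional cases of dimension $\leq 2$ and of equal characteristic.
The proof uses an ordinary tensor product of complexes and one explicit
Frobenius operator on it. No bifiltered derived category is needed.
Under the same hypothesis the spectral sequence of the horizontal divisor
also degenerates at $E_2$.

$${\bf Contents}$$
\noindent
\S\ref{sec:intro}. Introduction\\
\S\ref{sec:lin}. Graded vector spaces with a monodromy operator\\
\S\ref{sec:cx}. The El Zein-Steenbrink-Zucker complex\\
\S\ref{sec:ss}. The two spectral sequences\\
\S\ref{sec:frob}. The Frobenius grading\\
\S\ref{sec:main}. The relative monodromy filtration\\
\S\ref{sec:cases}. Surfaces and strict semistable families\\
References

\section{Introduction}\label{sec:intro}

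Given a nilpotent endomorphism $N$ of a finitely filtered vector space $(V,W)$,
a finite filtration $P$ is called the monodromy filtration relative to $W$ if
\begin{equation*}
N(P_iV)\subset P_{i-2}V,\qquad
N^e\colon \gr^P_{w+e}\gr^W_wV\iso \gr^P_{w-e}\gr^W_wV
\qquad (i,w\in\Z,\ e\geq 0).
\tag{1.0.1}\label{eqn:rel}
\end{equation*}
It is unique if it exists (\cite[(1.6.13)]{De}).
Its existence is due to Deligne for mixed sheaves over finite fields
(\cite[(1.8.5)]{De}), and to El Zein and Steenbrink-Zucker for semistable
degenerations of open complex varieties (\cite{EZ}, \cite{SZ}).

We consider the question for log schemes. Let $l$ be a prime number, let
$\oc{S}$ be a scheme over $\Z[1/l,\mu_{l^\infty}]$, and let $S$ be $\oc{S}$ with
the log structure associated to ${\mathbb N}\to{\cal O}_S$, $1\mapsto 0$.
Let $X/S$ be a quasi-compact proper SNCL scheme with a relative SNCD $D$.
Let $D^{(k)}$ be the disjoint union of the $k$-fold intersections of the
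components of $D$, with the log structure pulled back from $X$. It is an SNCL
scheme over $S$, and $D^{(0)}=X$. Let $X_m$ be the base change of $X$ along
${\mathbb N}\subset l^{-m}{\mathbb N}$. We denote by $H^q(X,D)$ the $q$-th
Kummer \'etale direct image on $\oc{S}$ of $\Q_l$ on $\varprojlim_m(X_m,D)$, and
we set $H^q(X):=H^q(X,\emptyset)$. A fixed generator $T$ of $\Z_l(1)$ acts
unipotently on these sheaves. Set $N:=\log T$.

Nakayama (\cite{Ny}), extending the work of Rapoport and Zink (\cite{RZ}), has
defined a weight filtration $P$ on $H^q(X)$. We say that $X$
{\it satisfies} (MW) if
\begin{equation*}
N^e\colon \gr^P_{q+e}H^q(X)\iso\gr^P_{q-e}H^q(X)\qquad(q,e\geq 0).
\tag{MW}
\end{equation*}
Kato's log $l$-adic monodromy-weight conjecture predicts (MW) for projective $X$.
In \cite{N2} Nakkajima has extended $P$ to $H^q(X,D)$ and has defined a second
filtration coming from $D$, which we denote by $W$. His log $l$-adic relative
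monodromy-weight conjecture predicts (\ref{eqn:rel}) for $H^q(X,D)$ when $X$ is
projective. His main theorem \cite[(13.9)]{N2} deduces this from Kato's
conjecture. We prove it in the following form.

\begin{theo}\label{theo:main}
Assume that each connected component of $\oc{S}$ has a geometric point $s$ such
that $D^{(k)}_s$ satisfies {\rm (MW)} for all $k\geq 0$. Then the following hold.

$(1)$ For every $q$, the filtration $P$ on $H^q(X,D)$ is the monodromy filtration
of $N$ relative to $W$.

$(2)$ The spectral sequence
$E_1^{-k,q+k}=H^{q-k}(D^{(k)})(-k)\Lo H^q(X,D)$ defining $W$ degenerates at $E_2$.
\end{theo}

If $X$ is projective, so are the $D^{(k)}$. Hence (1) contains
\cite[(13.9)]{N2}. We also recover \cite[(13.13), (14.12), (14.13)]{N2}:

\begin{coro}\label{coro:main}
The conclusions of {\rm (\ref{theo:main})} hold in each of the following cases.

$(1)$ $\oc{X}$ is projective of relative dimension $\leq 2$ over $\oc{S}$.

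$(2)$ Each connected component of $\oc{S}$ has a point $s$ such that every
$D^{(k)}_s$ is the log special fiber of a proper strict semistable family over a
henselian discrete valuation ring of equal characteristic. In particular this
applies if $(X_s,D_s)$ comes from such a family with a horizontal SNCD.
\end{coro}

In \cite{N2} the degeneration (\ref{theo:main}) (2) is proved for special fibers
of semistable families and left open in general ([loc.~cit., (12.6), (14.11)]).

The proof in \cite{N2} develops derived functors for bifiltered complexes and
uses them to construct a complex $C$ carrying $P$ and $W$ and to establish its
functoriality and base change. It then specializes $(X,D)$ to a finite field,
shows that all the differentials $d_r$ are strict for $P$, and applies a lemma on
strict morphisms. We replace these steps by two observations.

First, $\Z/l^n$ is self-injective. As a result the factor of $C$ coming from $D$
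splits on stalks, and $C$ can be taken to be an ordinary tensor product. Flat
resolutions and bifiltered derived functors are then unnecessary, and all the
morphisms we need between the complexes $C$ are actual morphisms of complexes.

Second, one automorphism of the ground field acts on $C$ by the explicit formula
(\ref{eqn:Phi}), and its eigenvalues split $P$ on cohomology. Thus $P$ becomes a
grading, nothing has to be proved about strictness, and the filtrations $P$ and
$W$ on $C$ are never used simultaneously.

Apart from general sheaf theory, the proof of (\ref{theo:main}) has three inputs:
the Kato-Nakayama formula (\ref{eqn:KN}), the proper and smooth base change
theorems for schemes, and Deligne's purity theorem for proper smooth varieties.
It uses no result of \cite{N2}, and neither the log K\"unneth theorem nor the log
proper base change theorem.

Several ideas come from earlier work. The complexes are those of \cite{RZ},
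\cite{Ny} and \cite{N2}. Galois equivariance of weight spectral sequences goes
back to \cite{RZ} and \cite{Ny}, and a Galois action on $C$ is mentioned at the
end of \cite[\S10]{N2}. Weights over a finitely generated field are used as in
\cite[\S2]{It}. The lemma (\ref{lemm:lin}) is a known property of pure
Weil-Deligne representations (\cite[Proposition 20]{Vo}, \cite[\S2]{BL}; see
\cite{Ec} for an axiomatic treatment). For varieties over a $p$-adic field, the
reduction of the monodromy-weight conjecture to the proper smooth case is
recorded as folklore in \cite[\S1]{BL}, where an outline of a proof is attributed
to Scholl. Our contribution is to carry out such an argument directly on $C$, for
log schemes which need not lift and over an arbitrary base.

In \S\ref{sec:lin} we give the linear algebra. In \S\ref{sec:cx} and
\S\ref{sec:ss} we construct $C$ and its two spectral sequences. In
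\S\ref{sec:frob} we construct the grading, and in \S\ref{sec:main} we prove
(\ref{theo:main}). In \S\ref{sec:cases} we deduce (\ref{coro:main}) from the same
known cases of (MW) as in \cite{N2}.

\bigskip
\noindent
{\bf Notations.}
(1) The underlying scheme of a log scheme $Y$ is $\oc{Y}$, its log structure is
${\cal M}_Y$, and $\Mb_Y:={\cal M}_Y^{\rm gp}/{\cal O}_Y^*$.

(2) SNCL means simple normal crossing log, and SNCD means simple normal crossing
divisor. Thus $\oc{X}$ is locally \'etale over
${\cal O}_S[x_0,\ldots,x_d]/(x_0\cdots x_a)$, the morphism $X\to S$ has the
diagonal chart ${\mathbb N}\to{\mathbb N}^{a+1}$ given by $x_0,\ldots,x_a$, and
$D$ is defined by $x_{a+1}\cdots x_{a+b}=0$. Globally $\oc{X}$ and $D$ are finite
unions of components, each locally defined by one coordinate. Let $X^{(a)}$ be the
disjoint union of the $(a+1)$-fold intersections of the components of $\oc{X}$.
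The schemes $X^{(a,b)}:=X^{(a)}\times_{\oc{X}}\oc{D}^{(b)}$ are proper and smooth
over $\oc{S}$. We omit direct images by their morphisms to $\oc{X}$, and
similarly for $D^{(k)}$.

(3) For a log scheme $Y$ over $\oc{X}$, the log scheme $(Y,D)$ is obtained by
adding the log structure given by the local equations of the components of $D$.

(4) $\tau$ is the canonical increasing filtration of a complex.

\bigskip
\noindent
{\bf Conventions.}
(1) We order the components of $\oc{X}$ and of $D$, so that no orientation sheaves
appear. We trivialize $\Z_l(1)$ by $T$. Tate twists are written only to record
the action of field automorphisms.

(2) We use Godement resolutions (\cite[XVII, 4.2]{SGA4}). They are functorial in
the sheaf, and also in the topos when the conservative families of points are
chosen compatibly. We enlarge these families when necessary, which changes our
complexes only by quasi-isomorphisms.

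(3) $W$ is indexed so that $\gr^W_{q+k}H^q(X,D)$ comes from $D^{(k)}$, as in
\cite[(10.5.1)]{N2}. In [loc.~cit., (1.2.1), (13.5.1)] this piece carries the
index $k$.

\section{Graded vector spaces with a monodromy operator}\label{sec:lin}

In this section we work in the abelian category of finite-dimensional graded
vector spaces $V=\bigoplus_{i\in\Z}V_i$ with an endomorphism $N$ of degree $-2$.
Morphisms have degree $0$ and commute with $N$.

\begin{defi}
We say that $V$ is {\it centered at} $w\in\Z$ if $N^e\colon V_{w+e}\to V_{w-e}$
is bijective for all $e\geq 0$.
\end{defi}

\begin{lemm}\label{lemm:lin}
Let $f\colon V\to V'$ be a morphism, where $V$ is centered at $w$ and $V'$ is
centered at $w'$.

$(1)$ If $w=w'$, then the kernel and the cokernel of $f$ are centered at $w$.

$(2)$ If $w>w'$, then $f=0$.
\end{lemm}
\begin{proof}
(1): $N^e$ identifies the map $V_{w+e}\to V'_{w+e}$ with the map
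$V_{w-e}\to V'_{w-e}$.

(2): Suppose that $U:={\rm Im}(f)$ is nonzero, with highest degree $a$ and lowest
degree $b$. If $b<w$, then $N^{w-b}\colon U_{2w-b}\to U_b$ is surjective because
$U$ is a quotient of $V$. Hence $a+b\geq 2w$, which is also clear if $b\geq w$.
If $a>w'$, then $N^{a-w'}\colon U_a\to U_{2w'-a}$ is injective because
$U\subset V'$. Hence $a+b\leq 2w'$, which is also clear if $a\leq w'$.
This contradicts $w>w'$.
\end{proof}

\section{The El Zein-Steenbrink-Zucker complex}\label{sec:cx}

In this section we define $C$ and compute its graded pieces. Set $\Lam:=\Z/l^n$.
All constructions are compatible with the projections $\Z/l^{n+1}\to\Z/l^n$.

Let $Y$ be an fs log scheme over $\Z[1/l]$ and let
$\eps\colon Y_{\rm ket}\to\oc{Y}_{\rm et}$ be the natural morphism. By
\cite[(2.4)]{KN} the Kummer sequence and the cup product give isomorphisms,
functorial in $Y$,
\begin{equation*}
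\Big(\bigwedge^r\Mb_Y\Big)\otimes\Lam(-r)\iso R^r\eps_*\Lam .
\tag{3.0.1}\label{eqn:KN}
\end{equation*}
Let $I$ and $J$ be the Godement resolutions of $\Lam$ on $X_{\rm ket}$ and on
$(\oc{X},D)_{\rm ket}$, and let $\pi_m\colon X_m\to X$ be the projection.
On $\oc{X}_{\rm et}$ set
$$K=K_X:=\varinjlim_m\eps_*\pi_{m*}\pi_m^*I,\qquad M:=\eps_*J.$$
The generator $T$ acts on $K$. Let $L$ be the mapping fiber of $T-1$:
$$L^r:=K^r\oplus K^{r-1},\qquad d(x,y):=(dx,(T-1)x-dy).$$

\begin{lemm}\label{lemm:KLM}
$(1)$ $\cH^r(K)=\bigwedge^r(\Mb_X/\Z)\otimes\Lam(-r)$, and $T$ acts trivially
on this sheaf.

$(2)$ The morphism $\eps_*I\to L$, $x\mapsto(x,0)$, is a quasi-isomorphism, and
$\cH^r(L)=\Lam_{X^{(r-1)}}(-r)$ for $r\geq1$.

$(3)$ $\cH^k(M)=\Lam_{\oc{D}^{(k)}}(-k)$. Each stalk $(M_x,\tau)$ is isomorphic,
as a filtered complex, to the direct sum of its graded pieces, and
$\gr^\tau_kM_x$ is homotopy equivalent to $\cH^k(M)_x[-k]$.
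\end{lemm}
\begin{proof}
The sheaves $\Mb_X$ and $\Mb_{(\oc{X},D)}$ are the direct sums of the constant
sheaves $\Z$ on the components of $\oc{X}$ and of $D$, respectively. Thus
(\ref{eqn:KN}) gives the stated cohomology sheaves for $\eps_*I$ and $M$.

(1): We have $\oc{X}_m=\oc{X}[t]/(t^{l^m})$, which has the same \'etale topos as
$\oc{X}$, and $\Mb_{X_m}=\Mb_X\oplus_{\Z}l^{-m}\Z$, on which $T$ acts trivially.
Apply (\ref{eqn:KN}) to $X_m$ and pass to the limit, using
$\Z[1/l]\otimes\Lam=0$.

(2): The morphism $\pi_m$ is a Kummer \'etale Galois covering whose group
$\Z/l^m$ is generated by $T$. Since $I^r$ is flasque, its higher \v{C}ech
cohomology for this covering vanishes over every $U$ \'etale over $\oc{X}$. That
is, the group cohomology $H^i(\Z/l^m,I^r(U\times_{\oc{X}}X_m))$ is
$(\eps_*I^r)(U)$ for $i=0$ and zero for $i>0$. In the limit over $m$, the groups
$H^0$ and $H^1$ become the kernel and the cokernel of $T-1$. Hence
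$0\to\eps_*I\to K\overset{T-1}{\lo}K\to 0$ is exact.

(3): For $\Lam$-modules, being flat, free and injective are equivalent. So free
modules are stable under products and filtered inductive limits, and a short
exact sequence with two free terms splits and has three free terms. By induction
on $r$, the modules of sections of the Godement sheaf $J^r$ are therefore free.
Hence so is $M^r_x$. The cohomology modules of $M_x$ are free as well. Starting
from degree $0$, we see that the cocycles $Z^r$ and the coboundaries $B^r$ of
$M_x$ are free and that the sequences
$$0\to Z^r\to M_x^r\to B^{r+1}\to0,\qquad 0\to B^r\to Z^r\to \cH^r(M)_x\to 0$$
split. Thus $M_x$ is the direct sum over $k$ of the complexes
$B^k\to B^k\oplus\cH^k(M)_x$ placed in degrees $k-1$ and $k$. These are its
graded pieces for $\tau$.
\end{proof}

The map $\theta\colon L^r\to L^{r+1}$, $(x,y)\mapsto(0,x)$, satisfies $\theta^2=0$
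and $d\theta=-\theta d$. In particular $\theta(\tau_jL)\subset\tau_{j+1}L$.

\begin{defi}
The Rapoport-Zink-Nakayama complex $(A,P)$ is given by
$$A^i:=\bigoplus_{j\geq0}(L/\tau_jL)^{i+1}(j+1),\qquad
P_kA^i:=\bigoplus_{j\geq0}\big((\tau_{2j+k+1}L+\tau_jL)/\tau_jL\big)^{i+1}(j+1).$$
Its differential is $-d+\theta$, where $\theta$ maps the $j$-th summand, called
the $j$-th {\it column}, to the next one. Set
$$C:=A\otimes_\Lam M,\qquad P_kC:=\sum_{a+b=k}P_aA\otimes\tau_bM,\qquad
W_kC:=A\otimes\tau_kM.$$
\end{defi}

These complexes are bounded below. In each degree the filtrations are finite and
only finitely many columns occur. By (\ref{lemm:KLM}) (3), tensoring with $M$ or
with $\gr^\tau_kM$ preserves quasi-isomorphisms, and
\begin{equation*}
\gr^P_kC=\bigoplus_{a+b=k}\gr^P_aA\otimes\gr^\tau_bM,\qquad
\gr^W_kC=A\otimes\gr^\tau_kM.
\tag{3.2.1}\label{eqn:gr}
\end{equation*}
In \cite[\S9]{N2} the two factors are replaced by bounded filtered
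quasi-isomorphic complexes, the second one filtered flat, before the tensor
product is taken. The tensor products in (\ref{eqn:gr}) are already the derived
ones, so this replacement does not change the graded pieces up to
quasi-isomorphism. Hence $C$ induces the same filtrations on cohomology as the
complex of [loc.~cit.].

\begin{prop}\label{prop:C}
$(1)$ The morphism $K\to A$ sending $x$ to $(0,x)$ in the $0$-th column is a
quasi-isomorphism. Consequently $(K\otimes M,K\otimes\tau_\bullet M)\to(C,W)$ is a
filtered quasi-isomorphism.

$(2)$ There are natural $T$-equivariant isomorphisms in the derived category
$$K\otimes M\simeq\varinjlim_mR\eps_*\Lam_{(X_m,D)},\qquad
K\otimes\gr^\tau_kM\simeq K_{D^{(k)}}(-k)[-k].$$

$(3)$ There is a natural isomorphism in the derived category
$$\gr^P_kC\simeq\bigoplus_{b\geq0}\ \bigoplus_{j\geq\max\{0,b-k\}}
\Lam_{X^{(2j+k-b,b)}}(-j-k)[-2j-k].$$
\end{prop}
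\begin{proof}
(1): Since $T-1$ vanishes on $\cH^*(K)$, the sequences
$0\to\cH^{r-1}(K)\to\cH^r(L)\to\cH^r(K)\to0$ are exact, and $\theta$ induces the
composite $\cH^r(L)\twoheadrightarrow\cH^r(K)\hookrightarrow\cH^{r+1}(L)$.
Hence the sequences
$$0\lo\cH^i(K)\lo\cH^{i+1}(L)\overset{\theta}{\lo}\cH^{i+2}(L)
\overset{\theta}{\lo}\cdots\qquad(i\geq0)$$
are exact. The cohomology sheaves of the $j$-th column are the $\cH^r(L)$ with
$r>j$. So these sequences form the $E_1$-page of the cone of $K\to A$ filtered by
columns, and the cone is acyclic.

(2): The first morphism is the cup product. It is an isomorphism by
(\ref{eqn:KN}), because $\Mb_{(X_m,D)}=\Mb_{X_m}\oplus\Mb_{(\oc{X},D)}$ and the
exterior algebra of a direct sum is the tensor product of the exterior algebras.
By (\ref{lemm:KLM}) (3) we have
$K\otimes\gr^\tau_kM\simeq K|_{\oc{D}^{(k)}}(-k)[-k]$. The pull-back
$K|_{\oc{D}^{(k)}}\to K_{D^{(k)}}$ is a quasi-isomorphism by (\ref{lemm:KLM}) (1).

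(3): Since $\theta(P_aA)\subset P_{a-1}A$, the lemma (\ref{lemm:KLM}) (2) gives
$$\gr^P_aA\simeq\bigoplus_{j\geq\max\{0,-a\}}\cH^{2j+a+1}(L)(j+1)[-2j-a]
=\bigoplus_{j\geq\max\{0,-a\}}\Lam_{X^{(2j+a)}}(-j-a)[-2j-a].$$
Substitute this and (\ref{lemm:KLM}) (3) into (\ref{eqn:gr}).
\end{proof}

\section{The two spectral sequences}\label{sec:ss}

In this section we apply $Rf_*$ to $(C,P)$ and to $(C,W)$ separately, where
$f\colon\oc{X}\to\oc{S}$ is the structural morphism.

\begin{prop}\label{prop:ss}
After taking the limit over $n$ and tensoring with $\Q_l$, the filtrations $P$
and $W$ give spectral sequences of lisse $\Q_l$-sheaves
\begin{align*}
{}_PE_1^{-k,q+k}&=\bigoplus_{b\geq0}\ \bigoplus_{j\geq\max\{0,b-k\}}
R^{q-2j-k}f_*(\Q_{l,X^{(2j+k-b,b)}})(-j-k)\Lo H^q(X,D),
\tag{4.1.1}\label{eqn:ssP}\\
{}_WE_1^{-k,q+k}&=H^{q-k}(D^{(k)})(-k)\Lo H^q(X,D).
\tag{4.1.2}\label{eqn:ssW}
\end{align*}
Their stalks at a geometric point $s$ are the corresponding spectral sequences of
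$(X_s,D_s)$. The action of $T$ on {\rm (\ref{eqn:ssW})} and on its abutment is
unipotent, so $N=\log T$ acts on them.
\end{prop}
\begin{proof}
First fix $n$. The $E_1$-terms and the abutments are given by (\ref{prop:C}), and
only finitely many $E_1$-terms are nonzero. The ${}_PE_1$-terms are finite and
locally constant because the $X^{(a,b)}$ are proper and smooth over $\oc{S}$
(\cite[XVI (2.2)]{SGA4}). Such sheaves are stable under kernels, cokernels and
extensions. So all the terms of the first spectral sequence and of its filtered
abutment are finite and locally constant. Applying this to $(D^{(k)},\emptyset)$,
we get the same for the second one.

By (\ref{lemm:KLM}) and (\ref{prop:C}), the pull-back from $C|_{\oc{X}_s}$ to the
complex of $(X_s,D_s)$ is a quasi-isomorphism on $\gr^P$ and on $\gr^W$. The
assertion on stalks follows by proper base change.

The limit over $n$ is exact on systems of finite groups. The resulting
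$\Z_l$-modules are finitely generated, since they are built by subquotients and
extensions from the $l$-adic cohomology of the $X_s^{(a,b)}$. Finally,
$K\otimes M$ and $K_{D^{(k)}}$ have cohomological amplitude bounded independently
of $n$, and $T$ acts trivially on their cohomology sheaves by (\ref{lemm:KLM}).
Hence a fixed power of $T-1$ kills their higher direct images.
\end{proof}

We define $P_{q+k}H^q(X,D)$ and $W_{q+k}H^q(X,D)$ to be the images of the
cohomology of $P_kC$ and of $W_kC$. In both cases
$\gr_{q+k}H^q(X,D)=E_\infty^{-k,q+k}$.

\section{The Frobenius grading}\label{sec:frob}

In this section $\oc{S}={\rm Spec}(\kap)$, where $\kap$ is an algebraically closed
field. The following is the key step.

\begin{prop}\label{prop:grading}
The spaces $V=H^q(X,D)$ and $V=H^q(D^{(k)})$ have gradings $V=\bigoplus_iV_i$
with the following properties.

$(1)$ $P_wV=\bigoplus_{i\leq w}V_i$.

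$(2)$ $N$ has degree $-2$.

$(3)$ The differentials of {\rm (\ref{eqn:ssW})} are graded, the subspaces
$W_wH^q(X,D)$ are graded, and so are the isomorphisms
${}_WE_\infty\simeq\gr^WH^*(X,D)$. Here the twist $(-k)$ raises degrees by $2k$.
\end{prop}
\begin{proof}
{\it Choice of an automorphism.}
Being given by finitely many equations, charts and gluing data, $(X,D)$ and all
its components descend to the log point of a finitely generated subfield
$\kap_0\subset\kap$. Choose a normal finitely generated $\Z[1/l]$-algebra $R$ with
fraction field $\kap_0$ over which the finitely many schemes $X^{(a,b)}$ have
proper smooth models. The group ${\rm Aut}(\kap/\kap_0)$ surjects onto
$\pi_1({\rm Spec}(R))$, and it acts on $\Z_l(1)$ and on $H^i(X^{(a,b)},\Q_l)$
through this quotient. Let $\sigma\in{\rm Aut}(\kap/\kap_0)$ map to an arithmetic
Frobenius element at a closed point of ${\rm Spec}(R)$, and let $Q$ be the
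cardinality of the residue field. Then $\sigma$ acts on $\Z_l(1)$ by $Q$.

Say that an algebraic number has {\it weight} $w$ if all its complex conjugates
have absolute value $Q^{-w/2}$. By Deligne's purity theorem
(\cite[(3.3.9)]{De}) for the fiber at this closed point,
\begin{equation*}
\text{the eigenvalues of $\sigma$ on $H^i(X^{(a,b)},\Q_l)(-c)$ have weight $i+2c$.}
\tag{5.1.1}\label{eqn:pure}
\end{equation*}

{\it The action on $(C,P)$.}
Let $\sigma$ act on $X_m$ through $\kap$, fixing the chart $l^{-m}{\mathbb N}$.
Pull-back gives $\sigma$-semilinear endomorphisms of $\eps_*I$, $K$, $M$ and
$K_{D^{(k)}}$, all denoted by $\varphi$. Since $T$ multiplies the generator of
$l^{-m}{\mathbb N}$ by a root of unity $\zeta$ and $\sigma(\zeta)=\zeta^Q$, we
have on $K$
\begin{equation*}
\varphi T=T^Q\varphi,\quad\text{hence}\quad
\varphi(T-1)=u(T-1)\varphi,\quad\text{where } u:=1+T+\cdots+T^{Q-1}.
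\tag{5.1.2}\label{eqn:comm}
\end{equation*}
For $j\geq0$ define an endomorphism of $L$ by
\begin{equation*}
\Phi_j(x,y):=(u^{j+1}\varphi x,\ u^j\varphi y).
\tag{5.1.3}\label{eqn:Phi}
\end{equation*}
By (\ref{eqn:comm}) it commutes with $d$, and so it preserves $\tau$. Moreover
$$\Phi_{j+1}\theta(x,y)=(0,u^{j+1}\varphi x)=\theta\Phi_j(x,y),\qquad
\Phi_0(0,x)=(0,\varphi x).$$
Letting $\Phi_j$ act on the $j$-th column, we therefore get an endomorphism $\Phi$
of $(A,P)$ compatible with $\varphi$ under $K\to A$. Thus $\Phi\otimes\varphi$
acts on $(C,P)$ and on (\ref{eqn:ssP}). On $H^q(X,D)$ it induces the same
endomorphism as $\varphi\otimes\varphi$ on $K\otimes M$, which we again call
$\varphi$.

{\it The weights.}
On $\eps_*I\subset L$ we have $T=1$, so $\Phi_j=Q^{j+1}\varphi$ there. By
(\ref{lemm:KLM}) (2), $\Phi_j$ thus induces the natural action of $\sigma$ on
$\cH^r(L)(j+1)$. So the action on ${}_PE_1^{-k,q+k}$ is the natural one, with the
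twists shown in (\ref{eqn:ssP}). By (\ref{eqn:pure}) its eigenvalues have weight
$$(q-2j-k)+2(j+k)=q+k.$$
Hence the eigenvalues of $\varphi$ on $\gr^P_wH^q(X,D)$ have weight $w$. The same
argument, with the same $\sigma$, applies to $(D^{(k)},\emptyset)$.

Let $V_i$ be the sum of the primary components of $\varphi$ on $V$ whose
eigenvalues have weight $i$. We have just proved (1). By (\ref{eqn:comm}) we have
$\varphi N=QN\varphi$, which gives (2). By (\ref{prop:C}) (1) and (2),
(\ref{eqn:ssW}) is the spectral sequence of $(K\otimes M,K\otimes\tau_\bullet M)$,
on which $\varphi\otimes\varphi$ acts, and the identification of its $E_1$-terms
is equivariant. This gives (3).
\end{proof}

\section{The relative monodromy filtration}\label{sec:main}

\begin{proof}[Proof of {\rm (\ref{theo:main})}]
Both assertions concern morphisms of lisse sheaves, so they can be checked at one
geometric point of each connected component of $\oc{S}$. By (\ref{prop:ss}) we may
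therefore assume that we are in the situation of \S\ref{sec:frob} and that every
$D^{(k)}$ satisfies (MW).

By (\ref{prop:grading}), $E_r:={}_WE_r$ is a spectral sequence in the category of
\S\ref{sec:lin}, and (MW) says that $H^{q-k}(D^{(k)})$ is centered at $q-k$. Hence
$E_1^{-k,q+k}=H^{q-k}(D^{(k)})(-k)$ is centered at $q+k$. In other words,
$E_1^{p,w}$ is centered at $w$. Since $d_1$ preserves $w$, the term $E_2^{p,w}$ is
centered at $w$ by (\ref{lemm:lin}) (1). For $r\geq2$ the differential
$$d_r\colon E_r^{p,w}\lo E_r^{p+r,w-r+1}$$
lowers $w$. It vanishes by (\ref{lemm:lin}) (2) and induction on $r$. This proves
(\ref{theo:main}) (2), and shows that $\gr^W_wH^q(X,D)=E_2^{q-w,w}$ is centered
at $w$.

Because the grading splits $P$ and the subspaces $W_w$ are graded,
$\gr^P_i\gr^W_wH^q(X,D)$ is the part of degree $i$ of $\gr^W_wH^q(X,D)$. Since $N$
has degree $-2$, we obtain (\ref{eqn:rel}).
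\end{proof}

\section{Surfaces and strict semistable families}\label{sec:cases}

In this section we verify the hypothesis of (\ref{theo:main}) in the two cases of
(\ref{coro:main}). The arguments are known, and we include them for completeness.

Let $\kap$ be algebraically closed and let $D=\emptyset$. The weights found in
\S\ref{sec:frob} show that (\ref{eqn:ssP}) degenerates at $E_2$; this is the main
theorem of \cite{Ny}. We use the standard description of its $E_1$-page
(\cite{RZ}, \cite[\S5]{N1}; see \cite[\S2.4]{Ac}). Up to signs, $d_1$ is the sum of
the alternating restriction maps $\rho\colon H^i(X^{(a)})\to H^i(X^{(a+1)})$ and
of their Poincar\'e transposes, the Gysin maps $\gamma$. Here the cohomology is
\'etale cohomology with coefficients in $\Q_l$. The map in (MW) is induced by the
identity of
$$E_1^{-e,q+e}=\bigoplus_{j\geq0}H^{q-e-2j}(X^{(e+2j)})=E_1^{e,q-e}.$$

\begin{proof}[Proof of {\rm (\ref{coro:main})}]
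(1): It suffices to prove (MW) for a connected projective SNCL scheme $X$ of
dimension $d\leq2$ over $\kap$. We may assume that $1\leq e\leq\min\{q,2d-q\}$,
since the groups vanish for larger $e$.

For $q=1$, (MW) holds for projective SNCL schemes of any dimension by the theorem
of Kajiwara and Achinger (\cite[Proposition 3.5]{Ac}). For $d=2$ and $q=3$, the
description above shows that the map is the transpose of the one for $q=1$.

There remains $d=q=2$, where we follow Rapoport-Zink and Mokrane (\cite{RZ},
\cite[\S6]{Mo}). Set $V:=H^{2-e}(X^{(e)})$ and let $U\subset V$ be the image of
$\rho$. The map in question is ${\rm Ker}(\gamma)=U^\perp\to V/U$. It is bijective
if the Poincar\'e pairing is nondegenerate on $U$. For $e=2$ the scheme $X^{(2)}$
is finite, $U$ is defined over $\Q$, and the pairing is positive definite over
$\Q$. For $e=1$ the space $U$ is the rational Tate module of the image of
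${\rm Pic}^0(X^{(0)})_{\rm red}\to{\rm Pic}^0(X^{(1)})$. The pairing is the Weil
pairing of the canonical polarization of the target, and a polarization restricts
to a polarization on an abelian subvariety. So the pairing on $U$ is
nondegenerate in both cases.

(2): For a proper strict semistable family over a henselian discrete valuation
ring of equal characteristic, the maps
$N^e\colon E_2^{-e,q+e}\to E_2^{e,q-e}$ of the Rapoport-Zink spectral sequence are
bijective by the theorem of Deligne and Ito (\cite[Theorem 1.1]{It}). By
\cite[(1.9)]{Ny} (see also \cite[\S5]{N1}), that spectral sequence is
(\ref{eqn:ssP}) for the geometric log special fiber. Hence the geometric fiber of
every $D^{(k)}$ over $s$ satisfies (MW).
\end{proof}

\end{document}
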